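\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\divisor}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

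\begin{document}

\title{\Large\textsc{A sublinear bound for very ampleness\\ of adjoint line bundles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $L$ be an ample line bundle on a smooth complex projective variety $X$ of
dimension $n$, and suppose that the stable base locus of $\tau L-K_X$ has dimension at most
one. We show that $K_X+mL$ is very ample for $m\ge C(n)\,\tau^{\theta_n}$, where
$\theta_3=\frac14$, $\theta_4=\frac13$ and in general
$\theta_n\le(1-1/\sqrt{2n-2}\,)^2$. The same exponent works for jets of any order.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is an effective theorem (Theorem~\ref{main}) on the generation of jets,
and in particular on the separation of tangent vectors, by adjoint line bundles. Let $X$ be a
smooth complex projective variety of dimension $n\ge2$ and $L$ an ample line bundle on $X$.
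Fujita (\cite{F87}, \cite{F94}) conjectured the following.

\medskip
(*) \textit{The line bundle $K_X+mL$ is globally generated for $m\ge n+1$ and very ample for
$m\ge n+2$.}
\medskip

For surfaces this is a theorem of Reider \cite{R}. Global generation was proved for threefolds
by Ein and Lazarsfeld \cite{EL}. In all dimensions it was proved with a quadratic bound by
Angehrn and Siu \cite{AS}, and in the recent preprints \cite{H} and \cite{O} with a linear
bound and with the conjectured bound, respectively. Distinct points are also separated once
$m$ exceeds a function of $n$ (\cite{F94}, \cite{AS}).

Much less is known about tangent vectors; see \cite{Lee} for a partial result. The general
theorems, due to Demailly (\cite{D93}, \cite{D96}), Ein--Lazarsfeld--Nakamaye \cite{ELN} and
Siu \cite{S96}, need a second copy of $K_X$. They say that $2K_X+mL+G$ is very ample for $G$
nef and $m\ge m(n)$. If $\tau L-K_X$ is nef, one may take it as $G$ and conclude that $K_X+mL$
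is very ample for $m\ge\tau+m(n)$. So the distance between these theorems and (*) can be
measured by an exponent.

\begin{question}\label{mainq}
For which $\theta\ge0$ is there a constant $C(n)$ with the following property? Whenever
$\tau\ge1$ and $\tau L-K_X$ is nef, the line bundle $K_X+mL$ is very ample for all
$m\ge C(n)\,\tau^{\theta}$.
\end{question}

The theorems just quoted give $\theta=1$, and (*) predicts $\theta=0$. Two difficulties stand
in the way of lowering the exponent.

The first is that a divisor which separates tangent vectors at a point is not log-canonical
there. The inductive cutting of log-canonical centers, which underlies \cite{AS}, is therefore
not available in its usual form. We show instead that no cutting is needed: for $m$ large, the
sections of multiples of $mL$ with the required multiplicities already have multiplicity less
than $1$ along every curve. The reason is a count. The multiplicities at the points impose a
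number of conditions which, suitably normalized, does not depend on $m$. Vanishing along a
curve should impose a number which grows with $m$.

The second difficulty is that this last expectation can fail. The curve may lie in a subvariety
of small degree which is very singular along it (Example~\ref{ex}). Such subvarieties are
removed from the base locus by passing to a multiplier ideal, at the price of a multiple of
$K_X$. The price is proportional to the multiplicity of the base locus along the subvariety
being removed, and that multiplicity is itself small by the same count. Carrying this through
all codimensions gives the following. Put
\begin{equation}\label{theta}
h_c=\sum_{j=c+1}^{n-1}\frac1j\quad(1\le c\le n-1),\qquad
\theta_n=\max_{1\le c\le n-1}\frac{c\,h_c}{n-c}.
\end{equation}

\noindent\textbf{Main Theorem} (see \textbf{Theorem~\ref{main}} and
\textbf{Corollary~\ref{va}}). \textit{Let $\tau\ge1$ be an integer such that the stable base
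locus of $\tau L-K_X$ has dimension at most one. Then $K_X+mL+P$ is very ample for every nef
line bundle $P$ and every integer}
\[
m\ \ge\ (120\,n^5)^{n^2}\,\tau^{\theta_n}.
\]
\textit{One has $\theta_3=\frac14$, $\theta_4=\frac13$, $\theta_5=\frac7{18}$,
$\theta_6=\frac9{20}$, and $\theta_n\le\bigl(1-\frac1{\sqrt{2n-2}}\bigr)^2$ for all $n$.}
\medskip

If $\tau L-K_X$ is nef, then $(\tau+1)L-K_X$ is ample, so $\theta=\theta_n$ is admissible in
Question~\ref{mainq}. The hypothesis of the theorem is weaker than nefness, since $\tau L-K_X$
may be as negative as one likes on finitely many curves. On a threefold it only asks that some
multiple of $\tau L-K_X$ move without fixed component.

Here is an outline of the proof. Section~2 collects facts on multiplier ideals. In Section~3 we
bound from below the number of conditions imposed by vanishing along a subvariety $W$, given
divisors which cut out $W$ properly (Proposition~\ref{count}), and we construct such divisors
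(Proposition~\ref{cut}). Together these give a recursive inequality for the multiplicities of a
base locus, which is solved in Theorem~\ref{estimate}. The case of curves gives the generation
of jets in Section~4, and very ampleness follows in Section~5.

\begin{remark}\textit{What is not proved.}

We fall short of the exponent $\theta=0$, that is, of a bound depending only on $n$, even for
threefolds. Such a bound has been announced by Siu (\cite{S05}, \cite{S24}) and was claimed in
the preprint \cite{Pre}. We know of no complete published proof, and we use none of these
claims. Example~\ref{ex} shows that for threefolds the power of $\tau$ in our multiplicity
estimate is optimal, so the exponent $\frac14$ cannot be lowered by sharpening that estimate
alone. We have made no attempt to optimize the constants.
\end{remark}

\begin{remark}\textit{Comparison with earlier work.}

The closest earlier work is \cite{D93} and its algebraic counterpart \cite{ELN}. Two ideas come
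from there: to follow the multiplicities of a base locus codimension by codimension, and to
bound them by the number of conditions imposed rather than by $L^n$. For divisorial components
see also \cite[(2.3)]{F94}. Our inequality \eqref{recursion} is a form of Demailly's
self-intersection inequality. When a twist of the tangent bundle by a multiple of $L$ is nef,
an inequality of the same shape is contained in \cite{D93}, and it could replace
\eqref{recursion} in the special case where $\tau L-K_X$ is nef.

We add two things. One is the solution of the recursion which gives the exponents $\theta_n$;
to our knowledge they have not appeared before. The other is a proof of \eqref{recursion} which
does not use the tangent bundle and needs no control of $K_X$ along curves. In place of
differentiation it uses Siu's global generation theorem for multiplier ideals \cite{S98}.
\end{remark}

\noindent\textbf{Notation and Conventions}
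\begin{enumerate}
\item Throughout, $X$ is a smooth projective variety of dimension $n\ge2$ over $\CC$ and $L$ is
an ample line bundle on $X$. Line bundles are written additively. Subvarieties are closed and
irreducible.
\item For a subvariety $W$, $\ord_W$ is the order of vanishing at the generic point of $W$.
An intersection of $\QQ$-divisors means the intersection of their supports.
\item $\BB(M)$ is the stable base locus of $M$. The letter $\tau$ always denotes an integer
with
\begin{equation}\label{tau}
\tau\ge1\qquad\text{and}\qquad\dim\BB(\tau L-K_X)\le1 .
\end{equation}
\item We put $C=(120\,n^5)^n$. Empty sums are $0$ and empty products are $1$.
\end{enumerate}

\section{Preliminaries}

\subsection{Multiplier ideals}

We use the following standard facts; see \cite[Chapter~9]{L}. Let $\fa\ne0$ be an ideal sheaf
on $X$ and $\lambda>0$ a rational number.

\begin{enumerate}[(M1)]
\item If $W$ has codimension $p$, then
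$\ord_W\JJ(\fa^\lambda)\ge\lfloor\lambda\ord_W\fa\rfloor-p+1$.
\item If $\lambda\ord_y\fa<1$ at a point $y$, then $\JJ(\fa^\lambda)$ is trivial at $y$.
\item (Nadel) Let $M$ and $N$ be line bundles such that $\fa\otimes M$ is globally generated
and $N-\lambda M$ is ample. Then $H^i(X,\OO(K_X+N)\otimes\JJ(\fa^\lambda))=0$ for $i>0$.
\item (Siu) In the situation of (M3), if $A$ is ample and globally generated, then
$\OO(K_X+nA+N)\otimes\JJ(\fa^\lambda)$ is globally generated. This follows from (M3) by
Castelnuovo--Mumford regularity \cite[Theorem~1.8.5]{L}.
\item (Skoda) $\JJ(\fa^n)\subseteq\fa$.
\end{enumerate}

By \cite{AS}, $K_X+mL$ is globally generated for $m\ge\binom{n+1}2+1$. Hence
\begin{equation}\label{A}
A=K_X+aL,\qquad a=\tbinom{n+1}2+2,
\end{equation}
is ample and globally generated. We always use (M4) with this $A$.

\subsection{Graded linear series}

\begin{definition}
A \textbf{graded linear series} $V_\bullet$ of $L$ is a sequence of subspaces
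$V_k\subseteq H^0(X,kL)$, nonzero for $k\gg0$, with $V_k\cdot V_l\subseteq V_{k+l}$. Its
\textbf{corank} is
\[
\limsup_{k\to\infty}\ \frac{n!}{k^n}\,\dim\bigl(H^0(X,kL)/V_k\bigr).
\]
If $\fa_k$ is the base ideal of $V_k$, the \textbf{multiplicity} of $V_\bullet$ along a
subvariety $W$ is
\[
b(W)=\inf_k\ \frac{\ord_W\fa_k}{k}.
\]
\end{definition}

We have $b(X)=0$, and $b(Z)\ge b(W)$ if $Z\subseteq W$. The function $b$ is bounded, because a
fixed nonzero section has bounded order of vanishing.

For rational $\lambda>0$ let $\JJ_\lambda$ be the asymptotic multiplier ideal, that is, the
unique maximal member of the family $\{\JJ(\fa_k^{\lambda/k})\}_k$
(\cite[Section~11.1]{L}). Since $\fa_k\otimes kL$ is globally generated, (M1)--(M4) give the
following.

\begin{lemma}\label{asym}
Let $W$ be a subvariety of codimension $p$ and $N$ a line bundle with $N-\lambda L$ ample.
\begin{enumerate}[(a)]
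\item If $p\ge1$, then $\ord_W\JJ_\lambda\ge\lfloor\lambda\,b(W)\rfloor-p+1$.
\item If $\lambda\,b(W)<1$, then $W$ is not contained in the zero set of $\JJ_\lambda$.
\item $H^1(X,\OO(K_X+N)\otimes\JJ_\lambda)=0$.
\item $\OO(K_X+nA+N)\otimes\JJ_\lambda$ is globally generated.
\end{enumerate}
\end{lemma}

\subsection{A length inequality}

\begin{lemma}\label{length}
Let $(R,\fm)$ be a regular local ring of dimension $p$. Let $g_1,\dots,g_p\in R$ and let
$\rho,q_1,\dots,q_p$ be positive integers with $g_j^{q_j}\in\fm^\rho$ for all $j$. Then
\[
\length\ R/\bigl((g_1,\dots,g_p)+\fm^\rho\bigr)\ \ge\ \frac{\rho^p}{p!\;q_1\cdots q_p}.
\]
\end{lemma}

\begin{proof}
Let $M$ be a module of finite length with $g^qM=0$. Each $g^iM/g^{i+1}M$ is a quotient of
$M/gM$, so $\length M\le q\cdot\length M/gM$. Apply this to $g_1,\dots,g_p$ in turn, starting
from $M=R/\fm^\rho$, whose length is $\binom{\rho+p-1}{p}\ge\rho^p/p!$.
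\end{proof}

\section{Multiplicities of a graded linear series}

In this section $V_\bullet$ is a graded linear series of $L$ of corank at most $Q$, where
$Q>0$.

\subsection{Counting conditions along a subvariety}

\begin{proposition}\label{count}
Let $W$ be a subvariety of codimension $p$, $1\le p\le n-1$, with $b=b(W)>0$. Let
$D_1,\dots,D_p\sim_{\QQ}L$ be effective $\QQ$-divisors such that $W$ is an irreducible
component of $D_1\cap\dots\cap D_p$, and suppose that $\mult_WD_j\ge\nu_j>0$. Then
\[
b^p\ \le\ (n+1)^n\,Q\,\prod_{j=1}^p\Bigl(2+\frac b{\nu_j}\Bigr).
\]
\end{proposition}

\begin{proof}
Put $d=n-p$. Take $k$ so large and divisible that $kD_j=\divisor(g_j)$ with
$g_j\in H^0(X,kL)$, that $k\nu_j\ge1$, that $kL$ is very ample and that $kL-K_X$ is ample. We
construct a finite subscheme $\Gamma$ on which $V_{(n+1)k}$ vanishes and which imposes
independent conditions on $H^0(X,(n+1)kL)$.

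Let $(R,\fm)$ be the local ring of $X$ at the generic point of $W$. Put
\[
\rho=\lceil kb\rceil,\qquad \fq=(g_1,\dots,g_p)+\fm^\rho\subset R .
\]
Since $\ord_Wg_j\ge k\nu_j$, Lemma~\ref{length} applies with
$q_j=\lceil\rho/(k\nu_j)\rceil\le2+b/\nu_j$. It gives
\begin{equation}\label{len}
\length R/\fq\ \ge\ \frac{k^p\,b^p}{p!\,\prod_j(2+b/\nu_j)} .
\end{equation}

Let $T\subset X$ be the scheme-theoretic closure of $\operatorname{Spec}R/\fq$. Its support is
$W$. Choose an open set $U\subset X$ meeting $W$ on which the common zero set of
$g_1,\dots,g_p$ is $W\cap U$. Let $f_1,\dots,f_d\in H^0(X,kL)$ be general. By Bertini's
theorem they cut out on $W$ exactly $k^d(L^d\cdot W)\ge k^d$ distinct points, all lying in
$U$. Let $\Gamma$ be the subscheme of $T$ defined by $f_1,\dots,f_d$.

At each point $y\in\Gamma$ the $f_i$ form a system of parameters of $\OO_{T,y}$. The colength
of a parameter ideal is at least its multiplicity. By the associativity formula, that
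multiplicity is at least $\length R/\fq$. Hence
\begin{equation}\label{gamma}
\length\Gamma\ \ge\ k^d\cdot\length R/\fq .
\end{equation}
A section in $V_{(n+1)k}$ has order at least $(n+1)kb$ along $W$, hence order at least $\rho$.
So it vanishes on $T$, and therefore on $\Gamma$.

Next let $\fc$ be the ideal sheaf generated by $g_1,\dots,g_p,f_1,\dots,f_d$. Then
$\fc\otimes kL$ is globally generated, $\fc$ is contained in the ideal of $\Gamma$, and each
point of $\Gamma$ is an isolated zero of $\fc$. By (M5) and (M2), $\JJ(\fc^n)$ is contained in
$\fc$ and has the same zero set. Apply (M3) with $M=kL$ and $N=(n+1)kL-K_X$, for which
$N-nM=kL-K_X$ is ample. We find that
\[
H^0(X,(n+1)kL)\longrightarrow H^0\bigl(X,\OO((n+1)kL)\otimes\OO_X/\JJ(\fc^n)\bigr)
\]
is surjective. The stalks at the points of $\Gamma$ form a direct summand of the target,
because these points are isolated in the support. Therefore $H^0(X,(n+1)kL)$ surjects onto
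$H^0(\Gamma,(n+1)kL)$, and
\[
\length\Gamma\ \le\ \dim\bigl(H^0(X,(n+1)kL)/V_{(n+1)k}\bigr)
\ \le\ \frac{(n+1)^nk^n}{n!}\,\bigl(Q+o(1)\bigr).
\]
Combine this with \eqref{len} and \eqref{gamma}, divide by $k^n$, let $k\to\infty$, and use
$p!\le n!$.
\end{proof}

\subsection{Divisors avoiding subvarieties of small multiplicity}

The next proposition is the only place where the hypothesis \eqref{tau} is used.

\begin{proposition}\label{cut}
Let $W$ be a subvariety and $\beta$ a rational number with $0<\beta\le b(W)/(2n)$. Let
$Y_1,\dots,Y_l$ be subvarieties of dimension at least $2$ with $b(Y_i)<\beta$. Then there is
an effective $\QQ$-divisor $D\sim_\QQ L$ whose support contains no $Y_i$ and such that
\[
\mult_WD\ \ge\ \frac{b(W)}{2\,(1+2n^3\tau\beta)} .
\]
\end{proposition}

\begin{proof}
Put $\lambda=1/\beta$ and, with $A$ and $a$ as in \eqref{A},
\[
M=K_X+nA+(\lfloor\lambda\rfloor+1)L=(n+1)K_X+(na+\lfloor\lambda\rfloor+1)L .
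\]
By Lemma~\ref{asym}(d), $\OO(M)\otimes\JJ_\lambda$ is globally generated. By
Lemma~\ref{asym}(b), a general section $g$ of this sheaf vanishes identically on no $Y_i$.
Since $\lambda\,b(W)\ge2n$, Lemma~\ref{asym}(a) gives
\[
\ord_Wg\ \ge\ \lambda\,b(W)-n\ \ge\ \tfrac12\,\lambda\,b(W).
\]

Now write
\[
(\lambda+2n^3\tau)L-M=(n+1)(\tau L-K_X)+eL .
\]
Here $e\ge(2n^3-n-1)\tau-na-1$, which is positive because $n\ge2$ and $\tau\ge1$. So the
stable base locus of this class lies in $\BB(\tau L-K_X)$, and by \eqref{tau} it contains no
$Y_i$. Choose an effective $\QQ$-divisor $F$ in this class whose support contains no $Y_i$.
Then
\[
D=\frac{\divisor(g)+F}{\lambda+2n^3\tau}
\]
has the required properties.
\end{proof}

\subsection{The multiplicity estimate}

For $1\le p\le n-1$ put
\[
B_p=\max_{1\le c\le p}\ Q^{1/c}\ \tau^{\frac1{c+1}+\dots+\frac1p}.
\]
Equivalently,
\begin{equation}\label{B}
B_1=Q,\qquad B_p=\max\bigl(Q^{1/p},\ \tau^{1/p}B_{p-1}\bigr).
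\end{equation}
In particular $B_1\le B_2\le\cdots$.

\begin{theorem}\label{estimate}
If $Z$ is a subvariety of codimension $q$ with $1\le q\le n-1$, then $b(Z)\le C\,B_q$.
\end{theorem}

\begin{proof}
Put $b_0=0$ and
\[
b_p=\sup\{\,b(W)\ :\ W\supseteq Z,\ \codim W\le p\,\}\qquad(1\le p\le q).
\]
Then $b_0\le b_1\le\dots\le b_q=b(Z)$. The proof has three steps.

\medskip\noindent\textit{\textbf{Step 1}. The recursive inequality.}
\medskip

We claim that for each $p$ with $1\le p\le q$, either $b_p\le4n\,b_{p-1}$ or
\begin{equation}\label{recursion}
b_p^{\,p}\ \le\ (30n^4)^n\,Q\,\prod_{j=1}^{p-1}\max(1,\tau b_j).
\end{equation}

Suppose that $b_p>4n\,b_{p-1}$. Choose $W\supseteq Z$ of codimension at most $p$ with
$b:=b(W)>b_p/2$. Then $b>2n\,b_{p-1}$, so $b>0$ and $W$ has codimension exactly $p$. For
$0\le j\le p-1$ we can choose a rational number $\beta_j$ with
\[
b_j<\beta_j\le\min\Bigl(\frac b{2n},\ b_j+\frac1\tau\Bigr).
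\]

We construct effective $\QQ$-divisors $D_1,\dots,D_p\sim_\QQ L$ containing $W$, one at a time.
They will have the property that every irreducible component of $D_1\cap\dots\cap D_j$ which
contains $W$ has codimension $j$. For $j=0$ the intersection is understood to be $X$.

Suppose that $D_1,\dots,D_j$ have been found, with $0\le j<p$, and let $Y_1,\dots,Y_l$ be the
components in question. They have dimension $n-j\ge2$. They contain $Z$, so
$b(Y_i)\le b_j<\beta_j$. Proposition~\ref{cut} gives a divisor $D_{j+1}$ which contains no
$Y_i$ and satisfies
\[
\mult_WD_{j+1}\ \ge\ \nu_{j+1}:=\frac b{2\,(1+2n^3\tau\beta_j)}>0 .
\]
By Krull's principal ideal theorem, the components of $D_1\cap\dots\cap D_{j+1}$ which contain
$W$ have codimension $j+1$. This completes the construction, and $W$ is a component of
$D_1\cap\dots\cap D_p$.

Since $\tau\beta_j\le1+\tau b_j$, we have
\[
2+\frac b{\nu_{j+1}}=4+4n^3\tau\beta_j\ \le\ 10n^3\max(1,\tau b_j).
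\]
Proposition~\ref{count} now gives
\[
b_p^{\,p}\le(2b)^p\le(n+1)^n\,(20n^3)^p\,Q\,\prod_{j=1}^{p-1}\max(1,\tau b_j).
\]
As $20n^3(n+1)\le30n^4$, this proves \eqref{recursion}.

\medskip\noindent\textit{\textbf{Step 2}. The numbers $B_p$ satisfy the opposite inequality.}
\medskip

Put $\Pi_p=Q\prod_{j=1}^{p-1}\max(1,\tau B_j)$. We claim that $\Pi_p\le B_p^{\,p}$. For $p=1$
both sides equal $Q$. Let $p\ge2$. If $\tau B_{p-1}\le1$, then every factor in the product is
$1$, and $\Pi_p=Q\le B_p^{\,p}$ by \eqref{B}. Otherwise induction and \eqref{B} give
\[
\Pi_p=\Pi_{p-1}\cdot\tau B_{p-1}\le\tau B_{p-1}^{\,p}\le B_p^{\,p}.
\]

\medskip\noindent\textit{\textbf{Step 3}. Comparison of $b_p$ and $B_p$.}
\medskip

Put $C_p=(30n^4)^n(4n)^{p-1}$. We show by induction on $p$ that $b_p\le C_pB_p$. If
$b_p\le4n\,b_{p-1}$, this follows from $B_{p-1}\le B_p$ when $p\ge2$, and from $b_0=0$ when
$p=1$.

Otherwise \eqref{recursion} holds. We have $(30n^4)^n\le C_p$, and by induction
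$\max(1,\tau b_j)\le C_p\max(1,\tau B_j)$ for $j<p$. Therefore
\[
b_p^{\,p}\le C_p^{\,p}\,\Pi_p\le(C_pB_p)^p
\]
by Step~2. Since $C_q\le C$, the theorem is proved.
\end{proof}

For a curve $Z$ in a threefold, Theorem~\ref{estimate} reads
$b(Z)\le C\max(Q^{1/2},Q\,\tau^{1/2})$. The second term is responsible for the exponent
$\theta_3=\frac14$. It cannot be improved, as one sees from Miranda's surfaces
(\cite[Example~5.2.1]{L}).

\begin{example}\label{ex}
Let $d\ge3$ and let $\Gamma\subset\PP^2$ be an integral curve of degree $d$ with a point $y$ of
multiplicity $d-1$. The non-integral curves of degree $d$ form a set of codimension at least
$2$. So a general pencil containing $\Gamma$ has only integral members, and it has $d^2$
distinct base points, none equal to $y$. Blowing them up gives a fibration $Y\to\PP^1$ with
fibre class $F$ and an exceptional section $E$.

We have $E\cdot F=1$ and $K_Y\cdot F=d(d-3)$, and all fibres are irreducible. Hence, for
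$L_Y=E+uF$ with $u\gg0$, both $L_Y-F$ and $d^2L_Y-K_Y$ are ample. Take
\[
X=Y\times\PP^1,\qquad L=L_Y\boxtimes\OO(1),\qquad\tau=d^2,
\]
so that $\tau L-K_X$ is ample. Let $S=\Gamma\times\PP^1$, where $\Gamma$ now denotes the
corresponding fibre, and let $Z=\{y\}\times\PP^1$. For rational $0<\beta\le1$ the series
$V_k=H^0(X,kL-\lceil k\beta\rceil S)$ has corank
\[
Q=L^3-(L-\beta S)^3=6\beta,
\]
while $b(Z)\ge\beta(d-1)=\frac16\,Q\,(\tau^{1/2}-1)$.
\end{example}

\section{Generation of jets}

\subsection{Statement of the main theorem}

Recall the numbers $h_c$ from \eqref{theta} and the constant $C=(120n^5)^n$.

\begin{theorem}\label{main}
Let $L$ be an ample line bundle on a smooth complex projective variety $X$ of dimension
$n\ge2$, and let $\tau\ge1$ be an integer with $\dim\BB(\tau L-K_X)\le1$. Let
$x_1,\dots,x_r\in X$ be distinct points and $s_1,\dots,s_r\ge0$ integers, and put
$\sigma=\sum_i(n+s_i)^n$. Let $m$ be a positive integer such that
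\begin{equation}\label{hyp}
m^{\,n-c}\ >\ C^{\,c}\,\sigma\,\tau^{\,c\,h_c}\qquad\text{for }c=1,\dots,n-1 .
\end{equation}
Then for every nef line bundle $P$ the evaluation map
\[
H^0(X,K_X+mL+P)\longrightarrow
\bigoplus_{i=1}^r\OO(K_X+mL+P)\otimes\OO_X/\fm_{x_i}^{\,s_i+1}
\]
is surjective.
\end{theorem}

\subsection{Proof of the main theorem}

\noindent\textit{\textbf{Step 1}. Choice of the graded linear series.}
\medskip

Choose a rational number $\lambda$ with $0<\lambda<m$ for which \eqref{hyp} still holds with
$\lambda$ in place of $m$. The case $c=n-1$ gives $\lambda>\sigma>1$. Put
$t_i=(n+s_i)/\lambda$ and
\[
V_k=H^0\Bigl(X,\ \OO(kL)\otimes\prod_i\fm_{x_i}^{\lceil kt_i\rceil}\Bigr).
\]
Then $V_k\cdot V_l\subseteq V_{k+l}$. The codimension of $V_k$ in $H^0(X,kL)$ is at most
\[
\sum_i\binom{\lceil kt_i\rceil+n-1}{n}=\frac{Q\,k^n}{n!}+O(k^{n-1}),
\qquad Q:=\frac{\sigma}{\lambda^n}.
\]
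Since $Q<1\le L^n$, we have $V_k\ne0$ for $k\gg0$. So $V_\bullet$ is a graded linear series of
corank at most $Q$.

\medskip\noindent\textit{\textbf{Step 2}. The multiplier ideal at the points $x_i$.}
\medskip

We have $\lambda\,b(x_i)\ge\lambda t_i=n+s_i$. By Lemma~\ref{asym}(a),
$\JJ_\lambda\subseteq\fm_{x_i}^{\,s_i+1}$ for every $i$.

\medskip\noindent\textit{\textbf{Step 3}. The multiplier ideal along curves.}
\medskip

Let $Z\subset X$ be a curve. Theorem~\ref{estimate} with $q=n-1$ gives
\[
\lambda\,b(Z)\ \le\ \lambda\,C\max_{1\le c\le n-1}
\Bigl(\frac\sigma{\lambda^n}\Bigr)^{1/c}\tau^{h_c}
\ =\ \max_{1\le c\le n-1}
\Bigl(\frac{C^{\,c}\,\sigma\,\tau^{\,c\,h_c}}{\lambda^{\,n-c}}\Bigr)^{1/c}\ <\ 1 .
\]
By Lemma~\ref{asym}(b), the zero set of $\JJ_\lambda$ contains no curve. Hence it is finite.

\medskip\noindent\textit{\textbf{Step 4}. Vanishing.}
\medskip

The class $(mL+P)-\lambda L$ is ample. By Lemma~\ref{asym}(c), the map
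\[
H^0(X,K_X+mL+P)\longrightarrow H^0\bigl(X,\OO(K_X+mL+P)\otimes\OO_X/\JJ_\lambda\bigr)
\]
is surjective. By Step~3 the target is the direct sum of the stalks of a sheaf with finite
support. By Step~2 it surjects onto the space of jets in the statement. This proves
Theorem~\ref{main}.\qed

\section{Very ampleness}

\begin{corollary}\label{va}
Let $X$, $L$ and $\tau$ be as in Theorem~\ref{main}, and let $P$ be a nef line bundle.
\begin{enumerate}[(a)]
\item The conclusion of Theorem~\ref{main} holds whenever
$m>C^{\,n-1}\,\sigma\,\tau^{\theta_n}$.
\item $K_X+mL+P$ is very ample whenever
$m\ge C^{\,n}\tau^{\theta_n}=(120n^5)^{n^2}\tau^{\theta_n}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $1\le c\le n-1$ we have $n-c\ge1$ and $(n-c)\theta_n\ge c\,h_c$. So the inequality in (a)
implies \eqref{hyp}.

A line bundle is very ample if it separates any two distinct points and generates $1$-jets at
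every point. These two conditions correspond to $\sigma=2n^n$ and $\sigma=(n+1)^n$. Both
numbers are less than $C$, so (b) follows from (a).
\end{proof}

It remains to evaluate the exponent.

\begin{proposition}
We have $\theta_2=0$, $\theta_3=\frac14$, $\theta_4=\frac13$, $\theta_5=\frac7{18}$,
$\theta_6=\frac9{20}$, and
\[
\theta_n\ \le\ \Bigl(1-\frac1{\sqrt{2n-2}}\Bigr)^2\qquad\text{for all }n\ge2 .
\]
\end{proposition}

\begin{proof}
The listed values are read off from \eqref{theta}. For $n=3,4,5,6$ the maximum is attained at
$c=1,2,2,3$, respectively. In general put $d=n-c$. Since $c+i\le n-1$ for $i\le d-1$,
\[
c\,h_c=\sum_{i=1}^{d-1}\Bigl(1-\frac i{c+i}\Bigr)\ \le\ d-1-\frac{d(d-1)}{2n-2}.
\]
Dividing by $d$ and using the inequality of arithmetic and geometric means, we get
\[
\frac{c\,h_c}{n-c}\ \le\ 1+\frac1{2n-2}-\Bigl(\frac1d+\frac d{2n-2}\Bigr)
\ \le\ 1+\frac1{2n-2}-\frac2{\sqrt{2n-2}} .\qedhere
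\]
\end{proof}

Together with Corollary~\ref{va}(b), this proves the Main Theorem of the introduction.

\end{document}
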